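\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\A}{\mathcal A}
\newcommand{\ind}{\operatorname{ind}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf On the growth of the Morse index of solutions to the polyharmonic Lane-Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We replace the assumption of finite Morse index in the Liouville theorems for
$(-\Delta)^m u=|u|^{p-1}u$ by estimates valid for all solutions. For every $m$, the index bounds the scale invariant integral of $u$ linearly if and only if $p$ is below the Joseph-Lundgren exponent. If $p$ is also supercritical, the index of a nontrivial entire solution in $B_R$ grows at least like $\log R$. We find the best constant in this bound for $m\le4$, which includes the quadharmonic equation, and for every $m$ in large dimensions. We also prove that the same formula fails for every large $m$ in a suitable dimension.
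\end{abstract}

\section{Main results and Background}

This paper deals with classical solutions, of arbitrary sign and growth, of
\begin{equation}\label{LE}
(-\Delta)^m u=|u|^{p-1}u,
\end{equation}
where $m\ge1$ is an integer and $p>1$. For $m=4$, Luo, Wei and Zou \cite{LWZ4} proved that a solution in $\R^n$ with finite Morse index is zero if $p<p_c$ and $p\ne p_S$, and has finite energy if $p=p_S$. Here $p_S=\frac{n+2m}{n-2m}$ is the Sobolev exponent and $p_c$ is the Joseph-Lundgren exponent, recalled below. Both are $\infty$ if $n\le2m$. Our aim is to drop the assumption on the index and to determine how large the index of an arbitrary solution has to be. We give the results first and discuss earlier work afterwards.

For an open set $\Omega$, let $\ind(u,\Omega)$ be the supremum of the dimensions of the subspaces of $C_c^\infty(\Omega)$ on which
\[
Q_u(\varphi)=\int|\nabla^m\varphi|^2-p\int|u|^{p-1}\varphi^2
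\]
is negative definite. We call $u$ stable in $\Omega$ if $\ind(u,\Omega)=0$. Put
\[
k=\frac{2m}{p-1},\qquad \Omega_d=\{x\in\Omega:\operatorname{dist}(x,\pa\Omega)>d\}.
\]
Unless otherwise indicated, constants depend only on $m,n,p$.

\begin{theorem}\label{th1}
Let $1<p<p_c$. Every solution of \eqref{LE} in a bounded open set $\Omega\subset\R^n$ satisfies
\begin{equation}\label{local}
\int_{\Omega_d}|u|^{n/k}\le C\big(\ind(u,\Omega)+|\Omega|\,d^{-n}\big)\qquad\text{for all }d>0.
\end{equation}
If $n>2m$, every entire solution satisfies
\begin{equation}\label{global}
C^{-1}\int_{\R^n}|u|^{n/k}\le \ind(u,\R^n)\le C\int_{\R^n}|u|^{n/k}.
\end{equation}
For $p\ge p_c$, both \eqref{local} and the first inequality in \eqref{global} are false.
\end{theorem}

At $p=p_S$ we have $n/k=p+1$, so the energy and the index are comparable. For the other exponents the index is infinite, and it grows at a definite rate.

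\begin{theorem}\label{th2}
\begin{itemize}
\item[(1)] If $1<p<p_S$, every entire solution $u\not\equiv0$ satisfies
$\ind(u,B_R)\ge c_uR^{1-\frac{n}{k(p+1)}}$ for large $R$, with $c_u>0$.
\item[(2)] If $p_S<p<p_c$, every solution in $B_R$ satisfies
\begin{equation}\label{expb}
|u(0)|\le R^{-k}\exp\big(C(1+\ind(u,B_R))\big).
\end{equation}
Hence every entire solution $u\not\equiv0$ has $\ind(u,B_R)\ge c\log R$ for large $R$. There is a positive entire solution with $\ind(u,B_R)=O(\log R)$.
\end{itemize}
\end{theorem}

We now describe $p_c$ and the best constant in (2). For $n>2m$ set
\[
q=\frac{n-2m}2,\qquad \al=q-k,\qquad a_j=q+2j,\qquad
P_\ell(z)=\prod_{j=0}^{m-1}\big((a_j+\ell)^2-z^2\big).
\]
The range $p\ge p_S$ corresponds to $0\le\al<q$. In this range $P_0(\al)^{1/(p-1)}|x|^{-k}$ is a singular solution, and
\begin{equation}\label{pP}
pP_0(\al)=\prod_{j=0}^{m-1}\big((a_j+1)^2-(\al-1)^2\big).
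\end{equation}
The right side exceeds $P_0(0)$ for $\al\le1$ and decreases for $\al\ge1$. Thus there is $p_c\in(p_S,\infty]$ such that, for $p\ge p_S$,
\begin{equation}\label{JL}
p<p_c\iff pP_0(\al)>P_0(0).
\end{equation}
For $m=4$ this is the exponent of \cite{LWZ4}. When $p_S<p<p_c$, define $\omega>0$ by $P_0(i\omega)=pP_0(\al)$, that is,
\[
\prod_{j=0}^{m-1}\big(a_j^2+\omega^2\big)=p\prod_{j=0}^{m-1}(k+2j)(n-2-k-2j).
\]
This is the frequency, in $\log|x|$, of the oscillating radial solutions of the equation linearized at the singular solution.

\begin{theorem}\label{th3}
Let $p_S<p<p_c$, and assume that
\begin{equation}\label{H}
m\le4,\qquad\text{or}\qquad n\ge m(m+6),\qquad\text{or}\qquad\al\le2 .
\end{equation}
For each $\ep>0$ there is $C_\ep$ such that every solution in $B_R$ satisfies
\begin{equation}\label{sharp}
|u(0)|\le C_\ep R^{-k}\exp\Big(\Big(\frac{k\pi}{\omega}+\ep\Big)\ind(u,B_R)\Big).
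\end{equation}
Consequently, for an entire solution,
\[
\liminf_{R\to\infty}\frac{\ind(u,B_R)}{\log R}<\frac\omega\pi\quad\Longrightarrow\quad u\equiv0 .
\]
The constant is optimal: positive radial entire solutions exist, and for each of them $\ind(u,B_R)/\log R\to\omega/\pi$.
\end{theorem}

For the quadharmonic equation, Theorem \ref{th3} covers all dimensions and all $p_S<p<p_c$. One might expect \eqref{H} to be unnecessary, but it cannot be dropped.

\begin{theorem}\label{th4}
For every sufficiently large $m$ there are $n>2m$, $p\in(p_S,p_c)$ and a positive radial entire solution with
\[
\limsup_{R\to\infty}\frac{\ind(u,B_R)}{\log R}\le4,
\]
while the corresponding numbers $\omega$ tend to $\infty$ as $m\to\infty$.
\end{theorem}

\begin{remark}
We do not determine the best constant when \eqref{H} fails, nor the first $m$ for which it differs from $\omega/\pi$. We do not claim that the power of $R$ in Theorem \ref{th2}(1) is optimal.
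\end{remark}

Let us turn to the background. For $m=1$, Liouville theorems for solutions of finite Morse index are due to Bahri and Lions \cite{BL} in the subcritical range and to Farina \cite{F} up to $p_c$. D\'avila, Dupaigne, Wang and Wei \cite{DDWW} settled $m=2$ by a monotonicity formula and a blow-down analysis. Luo, Wei and Zou extended this method to $m=3,4$ in all dimensions and to $m\ge5$ in large dimensions \cite{LWZ4,LWZ}. These are the results closest to ours. Le \cite{Le} recently treated the $p$-Laplacian without a monotonicity formula. None of these theorems gives a rate of growth for the index.

Bounds that are polynomial in the index were obtained for subcritical problems by Yang \cite{Y}, and in higher order by Mtiri, Harrabi and Ye \cite{MHY} and Harrabi \cite{Ha}. Theorem \ref{th2}(1) follows their method of disjoint shells and is included for completeness. For $m=1$ and $p_S<p<p_c$, bounds with an unspecified dependence on the index appear in \cite{DDF}. The second inequality in \eqref{global} is the Cwikel-Lieb-Rozenblum inequality \cite{C,Ro}: for $n>2m$,
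\begin{equation}\label{CLR}
\ind(u,\Omega)\le C\int_\Omega\big(p|u|^{p-1}\big)^{\frac n{2m}} .
\end{equation}
To reverse it we use the decomposition theorem of Grigor'yan, Netrusov and Yau \cite{GNY}, which Figalli and Zhang \cite{FZ} applied to second order equations with bounded index. Other borrowed ideas are credited where they occur.

Section 2 writes the operator in cylindrical coordinates. Section 3 proves the dissipation inequality behind Theorem \ref{th3}, and Section 4 treats radial solutions. Section 5 contains the energy estimates and the proof of Theorem \ref{th1}. Theorems \ref{th2} and \ref{th3} are proved in Section 6, and Theorem \ref{th4} in Section 7.

\section{On the operator $(-\Delta)^m$ in cylindrical coordinates}

The index is superadditive over disjoint open sets. The scaling $u\mapsto\lambda^ku(\lambda\,\cdot)$ preserves \eqref{LE} and the index. By Schauder theory, a local bound on a solution gives interior bounds in $C^{2m+1}$. We use these facts without further comment.

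Let $n>2m$. Write $x=r\theta$ with $r=e^t$ and $\theta\in S=S^{n-1}$, and put $\A(a,b)=\{e^a<|x|<e^b\}$. A spherical harmonic $Y_\ell$ of degree $\ell$ satisfies
$-\Delta(r^\gamma Y_\ell)=(\ell-\gamma)(\ell+\gamma+n-2)r^{\gamma-2}Y_\ell$. Applying this $m$ times gives
\[
(-\Delta)^m(r^{-q}\phi)=r^{-q-2m}P(\pa_t)\phi .
\]
Here $P(\pa_t)$ is a polynomial in $\pa_t$ and $\Delta_\theta$ which acts as $P_\ell(\pa_t)$ on harmonics of degree $\ell$. Throughout the paper, $w=r^ku$. Then
\begin{equation}\label{weq}
P(\pa_t+\al)w=|w|^{p-1}w\quad\text{in }\R\times S,
\end{equation}
\begin{equation}\label{Q}
Q_u(r^{-q}\phi)=\|\phi\|^2-p\int|w|^{p-1}\phi^2\,dt\,d\theta,
\end{equation}
where
\[
\|\phi\|^2=\sum_\ell\int P_\ell(i\xi)\,|\hat\phi_\ell(\xi)|_{L^2(S)}^2\,d\xi .
\]
In this formula $\phi_\ell$ is the component of degree $\ell$, and the hat is the unitary Fourier transform in $t$. The norm $\|\cdot\|$ is equivalent to that of $H^m(\R\times S)$. We denote its dual norm by $\|\cdot\|_*$. A point has zero $H^m$-capacity, so test functions may be taken to vanish near the origin.

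\begin{lemma}\label{symbol}
If $0\le\al<q$, then for all $\ell\ge0$ and $\xi\in\R$,
\[
\frac{|P_\ell(\al+i\xi)|}{P_\ell(i\xi)}\ge\frac{P_0(\al)}{P_0(0)},\qquad
\frac{P_\ell(i\xi)}{P_\ell(\al)}\le\frac{P_0(i\xi)}{P_0(\al)} .
\]
\end{lemma}
\begin{proof}
For $A\ge a_j$ we have
$|A^2-(\al+i\xi)^2|\ge A^2-\al^2+\xi^2\ge(1-\al^2/a_j^2)(A^2+\xi^2)$.
Moreover $(A^2+\xi^2)/(A^2-\al^2)$ is nonincreasing in $A$. Take $A=a_j+\ell$ and multiply over $j$.
\end{proof}

\begin{lemma}\label{count}
Let $\beta=P_0(i\xi_0)$ with $\xi_0>0$, and let $I$ be a bounded interval. The index of the form $\int(P_0(i\xi)-\beta)|\hat\eta|^2d\xi$ on $C_c^\infty(I)$ lies between $\xi_0|I|/\pi-m-1$ and $\xi_0|I|/\pi+1$.
\end{lemma}
\begin{proof}
The form is a combination of the integrals $\int_I|\eta^{(j)}|^2$, $0\le j\le m$. On periodic functions its index is the number of integers $j$ with $2\pi|j|<\xi_0|I|$. The space $H_0^m(I)$ has codimension $m$ among the periodic $H^m$ functions.
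\end{proof}

\section{The dissipation inequality}

In this section $p_S<p<p_c$ and \eqref{H} holds. Lemma \ref{diss} plays the role of the monotonicity formulas of \cite{DDWW,LWZ4,LWZ}. For $\xi>0$ we have $P_\ell(\al+i\xi)=|P_\ell(\al+i\xi)|e^{-i\Phi_\ell(\xi)}$, where
\[
\Phi_\ell(\xi)=\sum_{j=0}^{m-1}\arctan\frac{2\al\xi}{(a_j+\ell)^2-\al^2+\xi^2}.
\]
Clearly $0<\Phi_\ell\le\Phi_0$. Also
\begin{equation}\label{phase}
\Phi_0(\xi)=\sum_{j=0}^{m-1}\Big(\arctan\frac{\xi}{k+2j}-\arctan\frac{\xi}{k+2\al+2j}\Big).
\end{equation}

\begin{lemma}\label{phaselem}
$\sup_{\xi>0}\Phi_0(\xi)<\pi$.
\end{lemma}
\begin{proof}
Since $\Phi_0$ tends to zero at $0$ and at $\infty$, it suffices to prove $\Phi_0<\pi$ pointwise.

If $\al\le2$, the negative term of index $j$ in \eqref{phase} absorbs the positive term of index $j+2$. At most two arctangents remain, and the claim follows.

For the other cases we need a bound on $\al$. By \eqref{pP}, \eqref{JL} and $\log(1+x)\le x$,
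\[
\sum_j a_j^{-2}\big(2a_j+1-(\al-1)^2\big)>0 .
\]
The weights $a_j^{-2}$ decrease, so Chebyshev's sum inequality gives
\begin{equation}\label{albound}
(\al-1)^2<\frac1m\sum_j(2a_j+1)=n-1 .
\end{equation}
Each term of $\Phi_0$ is at most $\arcsin(\al/a_j)\le\pi\al/(2q)$. If $n\ge m(m+6)$, then $m\sqrt{n-1}\le n-3m$. Hence $m\al<2q$ and $\Phi_0<\pi$.

Now let $m\le4$. Keeping $q$ and $\al$ fixed, we may extend the sum to $0\le j\le3$. Its terms decrease with $k$ and increase with $\al$, by \eqref{phase}. So if $q\le5$ we may replace $(k,\al)$ by $(0,5)$, that is, assume $q=\al=5$. Otherwise $q\ge11/2$, because $2q$ is an integer.

Let $e_1,e_2,e_3$ be the elementary symmetric functions of the four nonnegative numbers $a_j^2-\al^2$. Then
\begin{multline*}
\operatorname{Im}\prod_{j=0}^3(a_j^2-\al^2+\xi^2+2i\al\xi)\\
=2\al\xi\Big(4\xi^6+(3e_1-16\al^2)\xi^4+2(e_2-2\al^2e_1)\xi^2+e_3\Big).
\end{multline*}
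Suppose that $e_2\ge2\al^2e_1$. Since $e_2\le\frac38e_1^2$, we also have $3e_1\ge16\al^2$. The imaginary part is then positive for all $\xi>0$. The phase tends to zero at infinity, so by continuity it stays below $\pi$.

It remains to check the supposition. With $s=q+3$ and $D=s^2-\al^2$ we have $e_1=4D+20$ and $e_2=6D^2+60D+118-40s^2$. Hence
\[
e_2-2\al^2e_1=(D+10)(6s^2-14\al^2-40)+518 .
\]
For $q=\al=5$ this equals $224$. For $s\ge17/2$, \eqref{albound} gives $\al^2<(1+\sqrt{2s+1})^2\le3s+2$. Therefore $6s^2-14\al^2-40\ge6s^2-42s-68>0$.
\end{proof}

\begin{lemma}\label{diss}
Let $w$ solve \eqref{weq} in $(a,b)\times S$, where $b-a>2$. Suppose its $C^{2m}$ norm on $\big((a,a+1)\cup(b-1,b)\big)\times S$ is at most $M$. Then
\[
\int_{a+1}^{b-1}\int_S w_t^2\le C(M),
\]
with $C(M)$ independent of $a$ and $b$.
\end{lemma}
\begin{proof}
Lemma \ref{phaselem} gives $\sin\Phi_\ell\ge c\,\Phi_\ell$. Keeping only the term $j=0$ of $\Phi_\ell$, we obtain
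\[
\sin\Phi_\ell\ge\frac{c\,\xi}{|(a_0+\ell)^2-(\al+i\xi)^2|}\qquad(\xi>0).
\]
The other factors of $P_\ell(\al+i\xi)$ have modulus at least $q^2-\al^2$. Thus $-\xi\operatorname{Im}P_\ell(\al+i\xi)\ge c\,\xi^2$ for all real $\xi$ and all $\ell$. By Plancherel's theorem, for compactly supported $\psi$,
\[
-\int\psi_t\,P(\pa_t+\al)\psi\ge c\int\psi_t^2 .
\]
Take $\psi=\chi(t)w$, where $\chi\in C_c^\infty(a,b)$ is a standard cut-off equal to $1$ on $[a+1,b-1]$. Then $P(\pa_t+\al)\psi=|\psi|^{p-1}\psi+g$, where $g$ is bounded by $C(M)$ and supported in the two end intervals. Since $\int|\psi|^{p-1}\psi\psi_t=0$, the lemma follows.
\end{proof}

\section{Radial solutions}

In this section $p>p_S$. We quote two results. Equation \eqref{LE} has a positive radial entire solution \cite{LGZ}. Every positive entire solution satisfies $(-\Delta)^ju>0$ for $1\le j<m$ \cite{WX}.

Let $\Gamma_\ell$ be the convolution of the $m$ functions $e^{-(a_j+\ell)|t|}/(2(a_j+\ell))$. It is the Green function of $P_\ell(\pa_t)$, and $0<\Gamma_\ell\le Ce^{-(q+\ell)|t|}$.

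\begin{lemma}\label{radial}
Let $u$ be a positive radial entire solution. Then $w$ is bounded, and $\ind(u,B_R)$ equals the index of $Q_u$ on radial functions supported in $B_R$.
\end{lemma}
\begin{proof}
If $v$ and $-\Delta v$ are positive and radial, and $-\Delta v$ is nonincreasing, then
\[
\frac{r^2}{n}(-\Delta v)\le-rv'\le(n-2)v .
\]
The first inequality follows by integration. The second holds because $rv'+(n-2)v$ decreases, and $v$ would eventually become negative if this quantity did. Apply this to $v=(-\Delta)^ju$, $0\le j<m$. We get $r^{2m}u^p\le Cu$, so $w$ is bounded. We also get $0<-ru'\le Cu$.

Put $V=pw^{p-1}$ and $\phi=-r^qu'>0$. Differentiating \eqref{LE} gives $P_1(\pa_t)\phi=V\phi$. The difference $\phi-\Gamma_1*(V\phi)$ is $O(e^{q|t|})$ and is a combination of the functions $e^{\pm(a_j+1)t}$. Hence it vanishes. Schur's test with the function $V^{1/2}\phi$ shows that the operator with kernel $V^{1/2}(t)\Gamma_1(t-t')V^{1/2}(t')$ has norm at most one on $L^2(\R)$. Equivalently,
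\[
\int V\eta^2\le\int P_1(i\xi)|\hat\eta|^2\qquad\text{for all }\eta\in H^m(\R).
\]
Since $P_\ell(i\xi)\ge P_1(i\xi)$ for $\ell\ge1$, all nonradial components contribute nonnegative terms to \eqref{Q}.
\end{proof}

Set $K(t)=P_0(\al)e^{-\al t}\Gamma_0(t)$. Then $0<K\le Ce^{kt}$, $K'\in L^1$, and
\begin{equation}\label{lap}
\int K(t)e^{-zt}dt=\frac{P_0(\al)}{P_0(\al+z)}\qquad\text{for }|\al+\operatorname{Re}z|<q .
\end{equation}
In particular $\int K=1$.

\begin{lemma}\label{entire}
Let $y$ be a bounded positive solution of $y=K*y^p$ with $\limsup_{t\to-\infty}y<1$. Then $u=P_0(\al)^{1/(p-1)}r^{-k}y(\log r)$ extends to a positive entire solution of \eqref{LE}.
\end{lemma}
\begin{proof}
The function $u$ solves \eqref{LE} away from the origin. The upper limit $l$ of $y$ at $-\infty$ satisfies $l\le l^p$, so $l=0$. Fix $\gamma\in(k/p,k)$. For every $\ep>0$ we have $y^p\le\ep y+C_\ep e^{\gamma t}$ on $\R$. By \eqref{lap}, $K*e^{\gamma t}$ is a constant multiple of $e^{\gamma t}$. Iterating $y\le\ep K*y+C_\ep e^{\gamma t}$ with $\ep$ small gives $y\le Ce^{\gamma t}$. Hence
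\[
e^{-kt}y(t)\le C\int e^{-kt'}y(t')^p\,dt'<\infty .
\]
So $u$ is bounded, and the origin is removable because $n>2m$. Finally, $K(t)\ge ce^{kt}$ for $t\le0$ gives $u(0)>0$.
\end{proof}

The next construction is that of monotone fronts for integral recursions; compare \cite{W}.

\begin{lemma}\label{front}
If $p\ge p_c$, there is a stable entire solution with $\int_{\R^n}|u|^{n/k}=\infty$.
\end{lemma}
\begin{proof}
Let $y_0=(1-e^{-\al t})_+$. We have $y_0^p\ge1-pe^{-\al t}$ and $pP_0(\al)\le P_0(0)$. Thus \eqref{lap} gives $K*y_0^p\ge y_0$.

For $\frac12<\tau<1$, iterate the map $y\mapsto\max\{\tau y_0,K*y^p\}$, starting from $\tau y_0$. The iterates increase. They are nondecreasing in $t$, uniformly Lipschitz and bounded by $\tau$. Their limit $y_\tau$ is a fixed point, with $y_\tau(-\infty)=0$ and $y_\tau(+\infty)=\tau$. Choose $t_\tau$ with $y_\tau(t_\tau)=\frac12$. As $\tau\to1$, the numbers $t_\tau$ stay bounded above, since $y_\tau\ge\tau y_0$.

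Along a subsequence, $y_\tau(\cdot+t_\tau)$ converges locally uniformly to a nondecreasing function $y$ with $y(0)=\frac12$ and $y=\max\{\tilde y_0,K*y^p\}$. Here $\tilde y_0$ is zero or a translate of $y_0$. In both cases $K*y^p\ge K*\tilde y_0^p\ge\tilde y_0$, so $y=K*y^p$. It follows that $0<y\le1$, $y(-\infty)=0$ and $y(+\infty)=1$.

Lemma \ref{entire} gives an entire solution with $pw^{p-1}\le pP_0(\al)\le P_0(0)$. It is stable by \eqref{Q}, and $\int|u|^{n/k}dx=\int|w|^{n/k}dt\,d\theta=\infty$.
\end{proof}

\section{Energy estimates and the proof of Theorem \ref{th1}}

\subsection{Energy estimates}

The first two lemmas are standard in form and hold for every $n\ge1$.

\begin{lemma}\label{cacc}
If $u$ is a stable solution in $B_{2\rho}(x_0)$, then
\[
\int_{B_\rho(x_0)}\Big(|u|^{p+1}+\sum_{j=0}^m\rho^{2j-2m}|\nabla^ju|^2\Big)\le C\rho^{n-k(p+1)} .
\]
\end{lemma}
\begin{proof}
We may assume $\rho=1$ and $x_0=0$. Take $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Fix an integer $N$ with $(N-m)(p+1)\ge2N$. Put
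\[
X_j=\|\zeta^{N-m+j}\nabla^ju\|_{L^2},\qquad Y=\int|u|^{p+1}\zeta^{2N},\qquad Z=\sum_{j<m}X_j .
\]
Integration by parts gives $X_j^2\le CX_{j-1}(X_j+X_{j+1})$ for $1\le j<m$. By induction, $Z\le\ep X_m+C_\ep X_0$ for every $\ep>0$. Test the equation with $u\zeta^{2N}$ and the stability inequality with $u\zeta^N$. The Leibniz rule gives
\[
|Y-X_m^2|\le CZ(X_m+Z),\qquad pY\le X_m^2+CZ(X_m+Z).
\]
Since $p>1$, we obtain $X_m^2+Y\le CX_0^2$. By H\"older's inequality $X_0^2\le CY^{2/(p+1)}$. Hence $Y$ and all the $X_j$ are bounded.
\end{proof}

\begin{lemma}\label{shell}
Let $p<p_S$ and $0<h\le r$. If $u$ is a solution in $B_{r+h}$ which is stable in $B_{r+h}\setminus\overline B_r$, then
\[
\int_{B_r}|u|^{p+1}\le Cr^nh^{-k(p+1)} .
\]
\end{lemma}
\begin{proof}
Let $\chi\ge0$ be a cut-off with $\chi=1$ on $B_{r+h/3}$, $\chi=0$ outside $B_{r+2h/3}$ and $|\nabla^j\chi|\le Ch^{-j}$. Let $\Sigma$ be the shell between these radii. Multiply \eqref{LE} by $\chi v$, where $v=x\cdot\nabla u+\frac{n-2m}2u$. Since $\nabla^mu\cdot\nabla^mv=\frac12\operatorname{div}(x|\nabla^mu|^2)$, we obtain
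\[
\Big(\frac n{p+1}-\frac{n-2m}2\Big)\int\chi|u|^{p+1}
\le C\,\frac rh\int_\Sigma\Big(|u|^{p+1}+\sum_{j=0}^mh^{2j-2m}|\nabla^ju|^2\Big).
\]
The coefficient on the left is positive. Cover $\Sigma$ by at most $C(r/h)^{n-1}$ balls of radius $h/6$ centered in $\Sigma$, and apply Lemma \ref{cacc}.
\end{proof}

The next lemma is where \eqref{JL} enters. We combine Lemma \ref{symbol} with conjugation by an exponential weight, as in \cite{CT}.

\begin{lemma}\label{neck}
Let $p_S\le p<p_c$. There are $\delta,T_0,C>0$ with the following property. If $T\ge T_0$ and $u$ is a stable solution in $\A(t_0-2T,t_0+2T)$, then
\[
\|w\|_{L^2((t_0-1,t_0+1)\times S)}\le Ce^{-\delta T}.
\]
\end{lemma}
\begin{proof}
Assume $t_0=0$. By Lemma \ref{symbol} and \eqref{JL},
\begin{equation}\label{coer}
\|P(\pa_t+\al)\psi\|_*\ge\vartheta\|\psi\|,\qquad\vartheta=\frac{P_0(\al)}{P_0(0)}>\frac1p .
\end{equation}
Let $h(t)=\delta\sqrt{1+t^2}$ with $0<\delta<1$. Then $e^{-h}P(\pa_t+\al)e^h=P(\pa_t+\al)+E$, where $E$ has order at most $2m-1$. The coefficients of $E$ and their derivatives are $O(\delta)$, so $\|E\psi\|_*\le C\delta\|\psi\|$.

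Take $\psi=e^{-h}\chi w$, where $\chi(t)$ is a standard cut-off equal to $1$ for $|t|\le T-1$ and to $0$ for $|t|\ge T$. Then
\[
P(\pa_t+\al)\psi=|w|^{p-1}\psi-E\psi+g,\qquad g=e^{-h}[P(\pa_t+\al),\chi]w .
\]
Lemma \ref{cacc} bounds the $H^m$ norm of $w$ on $\{T-1<|t|<T\}$. Hence $\|g\|_*\le Ce^{-\delta T}$.

Choose $\tilde\chi(t)$ supported in $(-2T,2T)$, equal to $1$ on $[-T,T]$, with $0\le\tilde\chi\le1$ and $|\tilde\chi^{(j)}|\le CT^{-j}$. We can write $\|\phi\|^2=\sum_\ell\sum_{j=0}^mc_{j\ell}\|\pa_t^j\phi_\ell\|_{L^2}^2$, with $c_{j\ell}$ comparable to $(1+\ell)^{2(m-j)}$. So the Leibniz rule gives $\|\tilde\chi\phi\|\le(1+C/T)\|\phi\|$. By stability and the Cauchy-Schwarz inequality,
\[
\Big|\int|w|^{p-1}\psi\phi\Big|=\Big|\int|w|^{p-1}\psi\,\tilde\chi\phi\Big|\le\frac{1+C/T}{p}\|\psi\|\,\|\phi\| .
\]
Together with \eqref{coer}, this yields
\[
\Big(\vartheta-\frac1p-\frac CT-C\delta\Big)\|\psi\|\le Ce^{-\delta T}.
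\]
Choose $\delta$ small and $T_0$ large.
\end{proof}

\begin{lemma}\label{point}
Let $p_S\le p<p_c$.
\begin{itemize}
\item[(1)] If $u$ is a stable solution in $B_R(x_0)$, then $|u(x_0)|\le CR^{-k}$.
\item[(2)] Let $u$ be a stable solution in $\A(a,b)$, where $-\infty\le a<b<\infty$, and put $d(t)=\min\{t-a,b-t\}$. Then $|w(t,\theta)|\le Ce^{-c\,d(t)}$ whenever $d(t)\ge\log2$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We use a point selection in the spirit of \cite{PQS}. After shrinking and rescaling the ball, assume that it is $B_1$, that $u$ is continuous on $\overline B_1$, and that $u(0)\ne0$. Let $z$ maximize $(1-|x|)^k|u(x)|$, and put $2M=(1-|z|)|u(z)|^{1/k}\ge|u(0)|^{1/k}$. The function
\[
v(x)=|u(z)|^{-1}u\big(z+|u(z)|^{-1/k}x\big)
\]
is a stable solution in $B_M$, with $|v|\le2^k$ and $|v(0)|=1$. If $M$ is large, then $|\nabla v|\le C$ in $B_1$, so $\int_{B_{1/2}}v^2\ge c$. Apply Lemma \ref{neck} to $v$, in polar coordinates centered at a point of $\pa B_1$, with $t_0=0$ and $2T=\log(M-1)$. This gives $c\le C(M-1)^{-\delta}$. Thus $M\le C$.

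(2) Part (1), applied in $B_{|x|/2}(x)$, bounds $w$ where $d(t)\ge\log2$. Hence $\nabla w$ is bounded where $d(t)\ge1$. For large $d(t)$ it follows that $|w(t,\theta)|^{n+2}\le C\int_{t-1}^{t+1}\int_Sw^2$. Now use Lemma \ref{neck} with $2T=d(t)$.
\end{proof}

\subsection{The proof of Theorem \ref{th1}}

For an annulus $A=\{r\le|x-a|<R\}$ with $0\le r<R$, let $2A=\{r/2\le|x-a|<2R\}$. We use the following theorem from \cite{GNY}.

\medskip
\noindent{\it There is $c=c(n)>0$ such that, for every finite nonatomic Borel measure $\nu$ on $\R^n$ and every integer $N\ge1$, there are annuli $A_1,\dots,A_N$ with $\nu(A_i)\ge c\,\nu(\R^n)/N$ and with the sets $2A_i$ pairwise disjoint.}
\medskip

{\bf Step 1.} Suppose $u$ is a solution in $B_{2R}(a)$ and is stable in the interior of $2A$. We claim that
\begin{equation}\label{ann}
\int_A|u|^{n/k}\le C .
\end{equation}
If $p<p_S$, then $n/k<p+1$, and \eqref{ann} follows from Lemma \ref{shell} with $r=h=R$ and H\"older's inequality. If $p_S\le p<p_c$, it follows from Lemma \ref{point}(2), since $|u|^{n/k}dx=|w|^{n/k}dt\,d\theta$.

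{\bf Step 2.} Let $\nu=|u|^{n/k}\mathbf 1_{\Omega_d}\,dx$. We may assume $\nu\ne0$ and $\ind(u,\Omega)<\infty$. Apply the quoted theorem with
\[
N=\ind(u,\Omega)+N_0+1,\qquad N_0=\big\lfloor|\Omega|/|B_{d/6}|\big\rfloor\ge1 .
\]
Each $A_i$ contains a point $x_i\in\Omega_d$. Let $R_i$ be its outer radius. If $R_i>d/3$, then $2A_i$ contains a ball of radius $d/6$ with $x_i$ on its boundary, and this ball lies in $\Omega$. So at most $N_0$ annuli have $R_i>d/3$. For each of the others, the concentric ball of radius $2R_i$ lies in $B_d(x_i)\subset\Omega$. There are more than $\ind(u,\Omega)$ of these, so $u$ is stable in the interior of one of the sets $2A_i$. By \eqref{ann}, $c\,\nu(\R^n)/N\le C$. This proves \eqref{local}.

{\bf Step 3.} For an entire solution, take $\Omega=B_{2R}$ and $d=R$, and let $R\to\infty$. We get $\int_{\R^n}|u|^{n/k}\le C(1+\ind(u,\R^n))$. If the index is zero, then $u\equiv0$ by Lemma \ref{shell} or Lemma \ref{point}(1). This gives the first inequality in \eqref{global}, and the second is \eqref{CLR}. For $p\ge p_c$, the solution of Lemma \ref{front} violates both lower bounds for the index. \hfill$\Box$

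\section{The growth of the Morse index}

In the supercritical range, a solution that is small on one annulus is bounded in the enclosed ball. No stability is needed for this. The use of the Pohozaev identity here is related to the uniqueness argument of \cite{S}.

\begin{lemma}\label{maxp}
Let $p>p_S$. There is $\ep_0>0$ such that, if $u$ is a solution in $B_2$ with $|u|\le\ep_0$ in $B_2\setminus B_1$, then $|u|\le1$ in $B_1$.
\end{lemma}
\begin{proof}
Let $\ep_0<\delta<1$, and put $h=\operatorname{sgn}(u)(|u|^p-\delta^p)_+$. This function is Lipschitz, with compact support in $B_1$. Take $\chi\in C_c^\infty(B_{5/3})$ with $\chi=1$ on $B_{4/3}$. By interior estimates, the derivatives of $u$ of order less than $2m$ are $O(\ep_0)$ on the support of $\nabla\chi$. Hence
\[
(-\Delta)^m(\chi u)=h+g,\qquad|g|\le C(\delta^p+\ep_0),\qquad\operatorname{supp}g\subset B_2 .
\]
Let $G=c|x|^{-2q}$ be the fundamental solution. In $B_1$ we have $u=G*h+G*g$, and $\|G*g\|_{C^1(B_1)}\le C(\delta^p+\ep_0)$.

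Put $\mathcal D=x\cdot\nabla+q$. Symmetrizing the double integral and using $x\cdot\nabla G=-2qG$, we find $\int h\,\mathcal D(G*h)=0$. Therefore
\[
\int h\,\mathcal Du=\int h\,\mathcal D(G*g)\le C(\delta^p+\ep_0)\int|h| .
\]
Let $H=\int_0^{|u|}(\tau^p-\delta^p)_+d\tau$. Since $(\tau^p-\delta^p)_+/\tau^p$ is nondecreasing, $H\le hu/(p+1)$. Thus
\[
\int h\,\mathcal Du=\int(q\,hu-nH)\ge\Big(q-\frac n{p+1}\Big)\delta\int|h| .
\]
The coefficient is positive because $p>p_S$. If we choose first $\delta$ and then $\ep_0$ small, the two inequalities force $h\equiv0$.
\end{proof}

By scaling, a solution in $B_R$ with $|u(0)|=1$ satisfies
\begin{equation}\label{nonzero}
\sup_{[t,t+\log2)\times S}|w|>\ep_0\qquad\text{for }0<t\le\log R-\log2 .
\end{equation}

\subsection{The proof of Theorem \ref{th2}}

(1) For large $R$ the integral $\int_{B_{R/2}}|u|^{p+1}$ is bounded below. By Lemma \ref{shell}, there is $C_u$ such that $u$ is unstable in every concentric shell in $B_R\setminus B_{R/2}$ of thickness $C_uR^{n/(k(p+1))}$. Counting disjoint shells gives the result.

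(2) We may assume $u(0)\ne0$, and rescale so that $|u(0)|=1$. By \eqref{nonzero} and Lemma \ref{point}(2), there is $T_1=T_1(m,n,p)$ such that $u$ is unstable in $\A(t,t+T_1)$ whenever $0\le t\le\log R-T_1$. Hence $\ind(u,B_R)\ge T_1^{-1}\log R-1$, which is \eqref{expb}. For a nontrivial entire solution, apply \eqref{expb} at a point where $u\ne0$. Finally, a positive radial solution has bounded $w$ by Lemma \ref{radial}. Its index in $B_R$ is therefore $O(\log R)$ by \eqref{CLR}. \hfill$\Box$

\subsection{The proof of Theorem \ref{th3}}

Again assume $|u(0)|=1$. Fix $\Lambda\ge3$ so large that
\[
N_\Lambda=\frac\omega\pi(\Lambda-2)-m-1>0 .
\]
Consider the intervals $I_i=(i\Lambda,(i+1)\Lambda)$ contained in $(0,\log R)$. Let $I_i'$ be $I_i$ with a unit interval removed at each end. We call $I_i$ {\it deficient} if the index of $u$ in $\A(i\Lambda,(i+1)\Lambda)$ is less than $N_\Lambda$. We shall bound the number of deficient intervals independently of $u$ and $R$.

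{\bf Step 1: bounds on deficient intervals.} Apply \eqref{expb} in the balls $B_{|x|/2}(x)$. On a deficient interval, it gives $|w|\le C_\Lambda$ at distance at least $\log2$ from the ends. Hence
\begin{equation}\label{Cb}
\|w\|_{C^{2m+1}(\overline{I_i'}\times S)}\le C_\Lambda .
\end{equation}

{\bf Step 2: each deficient interval dissipates.} We claim that there is $\eta_\Lambda>0$ such that
\begin{equation}\label{eta}
\int_{I_i'\times S}w_t^2\ge\eta_\Lambda\qquad\text{whenever $I_i$ is deficient}.
\end{equation}
Otherwise there is a sequence of solutions and deficient intervals along which the integral tends to zero. Translate the intervals $I_i'$ to a fixed interval $I'$. By \eqref{Cb}, a subsequence converges in $C^{2m}(\overline{I'}\times S)$ to a solution $W=W(\theta)$ of \eqref{weq}. By \eqref{nonzero}, $W\not\equiv0$. Testing its equation with $W$ gives
\[
J:=\int_S|W|^{p+1}=\sum_\ell P_\ell(\al)|W_\ell|^2_{L^2(S)} .
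\]
For $\phi=\eta(t)W(\theta)$ with $\eta\in C_c^\infty(I')$, the second inequality of Lemma \ref{symbol} gives
\[
\|\phi\|^2-p\int|W|^{p-1}\phi^2\le\frac{J}{P_0(\al)}\int\big(P_0(i\xi)-pP_0(\al)\big)|\hat\eta|^2d\xi .
\]
By Lemma \ref{count}, this form is negative definite on a finite dimensional space of dimension at least $N_\Lambda$. By uniform convergence, the form \eqref{Q} is negative definite on the same space for all late members of the sequence. This contradicts deficiency and proves \eqref{eta}.

{\bf Step 3: counting.} Apply Lemma \ref{diss} between the first and the last deficient interval, using \eqref{Cb} at both ends. It bounds the integral of $w_t^2$ over all the intervals in between by $C_\Lambda$. By \eqref{eta}, there are at most $2+C_\Lambda/\eta_\Lambda$ deficient intervals. Therefore
\[
\ind(u,B_R)\ge N_\Lambda\Big(\frac{\log R}{\Lambda}-C'_\Lambda\Big).
\]
Since $N_\Lambda/\Lambda\to\omega/\pi$ as $\Lambda\to\infty$, this proves \eqref{sharp}. The Liouville statement follows by applying \eqref{sharp} at an arbitrary center.

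{\bf Step 4: optimality.} Let $u$ be a positive radial entire solution. By Lemma \ref{radial}, $w$ is bounded in $C^{2m+1}(\R)$. Lemma \ref{diss} gives $\int_0^\infty w_t^2<\infty$. So every limit of translates $w(\cdot+t_i)$, $t_i\to\infty$, is a constant solution of \eqref{weq}. It is nonzero by \eqref{nonzero}. Hence $w^{p-1}\to P_0(\al)$.

Given $\xi_0>\omega$, choose $t_1$ such that $pw^{p-1}\le P_0(i\xi_0)$ for $t\ge t_1$. By Lemma \ref{radial} we need only count radial directions. After imposing the $m$ conditions $\phi^{(j)}(t_1)=0$, $0\le j<m$, the form splits at $t_1$. Lemma \ref{count} then gives
\[
\ind(u,B_R)\le m+\ind(u,B_{e^{t_1}})+\frac{\xi_0}\pi(\log R-t_1)+1 .
\]
Let $R\to\infty$ and then $\xi_0\downarrow\omega$. \hfill$\Box$

\section{Solutions with smaller index: The proof of Theorem \ref{th4}}

We construct a radial solution for which $w$ is a chain of separated peaks, each carrying at most two negative directions. Choose
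\[
q=\lfloor\sqrt{\log m}\rfloor,\qquad n=2m+2q,\qquad k=\al=\frac q2,\qquad p=1+\frac{4m}q .
\]
In this section $o(1)$ refers to $m\to\infty$, and $c,C$ are absolute constants. Since $\sum_ja_j^{-2}\sim1/(2q)$, we have
\[
\log\frac{P_0(0)}{P_0(\al)}\le Cq,\qquad\log\frac{P_0(i\xi)}{P_0(0)}\le\frac{C\xi^2}q .
\]
On the other hand $\log p\sim q^2$. Thus $p_S<p<p_c$ for large $m$, and $\omega\to\infty$.

\medskip
{\bf Step 1: the kernel is nearly Gaussian.} Let $c_i$ run through the $2m$ numbers $(a_j-\al)^{-1}$ and $-(a_j+\al)^{-1}$. Put
\[
\mu_0=\sum_ic_i\to\frac{\log3}2,\qquad\sigma^2=\sum_ic_i^2\sim\frac4{3q},\qquad\mu=\frac{\mu_0}\sigma\to\infty .
\]
The numbers $\ep_i=c_i/\sigma$ satisfy $\sum\ep_i^2=1$ and $\max|\ep_i|\to0$. Let $\kappa(s)=\sigma K(\sigma s-\mu_0)$. By \eqref{lap},
\[
\int\kappa(s)e^{-zs}ds=\prod_i\frac{e^{-\ep_iz}}{1-\ep_iz}\longrightarrow e^{z^2/2}\qquad(|\operatorname{Re}z|\le1).
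\]
With $\xi=\operatorname{Im}z$, the modulus of the product is at most
\[
C\prod_i(1+\ep_i^2\xi^2/4)^{-1/2}\le C(1+\xi^8)^{-1/2},
\]
because the fourth elementary symmetric function of the $\ep_i^2$ tends to $1/24$. Let $g(s)=e^{-s^2/2}$. Fourier inversion on the lines $\operatorname{Re}z=\pm1$ gives
\begin{equation}\label{gauss}
\sup_{s\in\R}e^{|s|}\big|(\sqrt{2\pi}\,\kappa-g)^{(j)}(s)\big|\to0,\qquad j=0,1,2 .
\end{equation}
In the variable $s=t/\sigma$, the equation $y=K*y^p$ reads
\begin{equation}\label{yeq}
y(s)=\int\kappa(s+\mu-s')\,y(s')^p\,ds' .
\end{equation}

{\bf Step 2: a fixed point.} Put $\delta=p^{-1/4}$ and $b_0=\frac12$. Let $X$ be the set of the following data:
\begin{itemize}
\item for each $j\ge0$, numbers $b_{j+1}\in[\frac12,2]$ and $d_j\in[\mu-1,\mu+1]$, and a probability measure $\pi_j$ on $[-\delta,\delta]$;
\item a function $\varrho\in L^\infty(\R)$ with $0\le\varrho\le1/p$.
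\end{itemize}
With the product of the usual and the weak-$*$ topologies, $X$ is compact, convex and metrizable. Given such data, set $s_0=0$, $s_{j+1}=s_j+d_j$, and
\[
\nu=\varrho\,ds+\sqrt{2\pi}\sum_{j\ge0}b_j\,\pi_j(\cdot-s_j),\qquad
y(s)=\int\kappa(s+\mu-s')\,d\nu(s') .
\]
By \eqref{gauss}, uniformly on $X$,
\begin{equation}\label{chain}
y(s)=\sum_{j\ge0}b_j\,g(s+\mu-s_j)+o(1)\quad\text{in }C^2(\R).
\end{equation}
In particular $y(s_j+s)=b_{j+1}\,g(s+\mu-d_j)+o(1)$ in $C^2([-3,3])$. So this function has a unique maximum point $z_j\in[-3,3]$, and $z_j=d_j-\mu+o(1)$. Put
\[
M_j=\int_{-\delta}^\delta y(s_j+z_j+s)^p\,ds .
\]
Since $\delta\to0$ and $\delta^{1/p}\to1$, we have $M_j^{1/p}=b_{j+1}+o(1)$. Define new data by
\[
d_j'=d_j-z_j,\qquad b_{j+1}'=b_{j+1}\Big(\frac{\sqrt{2\pi}\,b_j}{M_j}\Big)^{1/p},\qquad
\pi_j'=\frac{y(s_j+z_j+s)^p}{M_j}\,\mathbf 1_{[-\delta,\delta]}\,ds .
\]
Let $\varrho'$ be zero on the windows $[s_j-\delta,s_j+\delta]$, and equal to $\min\{y^p,1/p\}$ elsewhere.

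Then $d_j'=\mu+o(1)$ and $b_{j+1}'=1+o(1)$, so the new data belong to $X$ for large $m$. Convergence in $X$ implies locally uniform convergence of $y$, and hence convergence of each $z_j$. So the map is continuous. By the Schauder-Tychonoff theorem it has a fixed point.

\medskip
{\bf Step 3: the fixed point is a solution.} At the fixed point $z_j=0$ and $M_j=\sqrt{2\pi}\,b_j$. Thus $\nu=y^p\,ds$ on every window. Also $d_j=\mu+o(1)$ and $b_{j+1}=1+o(1)$, so \eqref{chain} becomes
\[
y(s)=\tfrac12g(s+\mu)+\sum_{j\ge0}g(s-s_j)+o(1)\quad\text{in }C^2(\R).
\]
Hence $y\le0.9$ at distance at least $\frac12$ from all the $s_j$. On $|s-s_j|\le\frac12$ we have $-2\le y''\le-\frac12$, and $y'(s_j)=0$. The lower bound on $y''$ gives $M_j\ge c\,y(s_j)^p/\sqrt p$, so $y(s_j)^p\le C\sqrt p$. The upper bound then gives
\begin{equation}\label{peak}
y(s)^p+y(s)^{p-1}\le C\sqrt p\;e^{-cp(s-s_j)^2}\qquad\text{for }|s-s_j|\le\tfrac12 .
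\end{equation}
Since $p\delta^2=\sqrt p$, it follows that $y^p\le1/p$ outside the windows. Therefore $\nu=y^p\,ds$ on all of $\R$, and $y$ solves \eqref{yeq}. By Lemma \ref{entire}, it defines a positive radial entire solution $u$.

\medskip
{\bf Step 4: the index.} By Lemma \ref{radial}, it suffices to consider radial test functions $\phi=\phi(s)$. Up to a positive factor, the form \eqref{Q} equals
\[
\int\prod_j\Big(1+\frac{\xi^2}{\sigma^2a_j^2}\Big)|\hat\phi|^2d\xi-\frac{pP_0(\al)}{P_0(0)}\int y^{p-1}\phi^2ds .
\]
The numbers $(\sigma a_j)^{-2}$ tend uniformly to zero, and their sum tends to $3/8$. Also $P_0(\al)\le P_0(0)$. So the form is at least
\[
c\int\big(\phi^2+(\phi'')^2\big)-p\int y^{p-1}\phi^2 .
\]
Suppose that $\phi(s_j)=\phi'(s_j)=0$ for all $j$. For $|s-s_j|\le\frac12$ we then have
\[
\phi(s)^2\le|s-s_j|^3\int_{s_j-1/2}^{s_j+1/2}(\phi'')^2 .
\]
Together with \eqref{peak}, this gives
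\[
p\int y^{p-1}\phi^2\le Cp^{-1/2}\int(\phi'')^2+p\,(0.9)^{p-1}\int\phi^2 .
\]
For large $m$, the form is therefore nonnegative on such functions. Hence $\ind(u,B_R)$ is at most twice the number of $j$ with $\sigma s_j<\log R$. Since $d_j\ge\mu-1$,
\[
\limsup_{R\to\infty}\frac{\ind(u,B_R)}{\log R}\le\frac2{\mu_0-\sigma}=\frac4{\log3}+o(1)<4 .
\]
This proves Theorem \ref{th4}. \hfill$\Box$

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{BL} A. Bahri, P.-L. Lions, Solutions of superlinear elliptic equations and their Morse indices, {\it Comm. Pure Appl. Math.} {\bf 45} (1992), 1205--1215.

\bibitem{CT} J. M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, {\it Comm. Math. Phys.} {\bf 34} (1973), 251--270.

\bibitem{C} M. Cwikel, Weak type estimates for singular values and the number of bound states of Schr\"odinger operators, {\it Ann. of Math.} {\bf 106} (1977), 93--100.

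\bibitem{DDF} J. D\'avila, L. Dupaigne, A. Farina, Partial regularity of finite Morse index solutions to the Lane-Emden equation, {\it J. Funct. Anal.} {\bf 261} (2011), 218--232.

\bibitem{DDWW} J. D\'avila, L. Dupaigne, K. Wang, J. Wei, A monotonicity formula and a Liouville-type theorem for a fourth order supercritical problem, {\it Adv. Math.} {\bf 258} (2014), 240--285.

\bibitem{F} A. Farina, On the classification of solutions of the Lane-Emden equation on unbounded domains of $\R^N$, {\it J. Math. Pures Appl.} {\bf 87} (2007), 537--561.

\bibitem{FZ} A. Figalli, Y. R.-Y. Zhang, Uniform boundedness for finite Morse index solutions to supercritical semilinear elliptic equations, arXiv:2106.10959.

\bibitem{GNY} A. Grigor'yan, Y. Netrusov, S.-T. Yau, Eigenvalues of elliptic operators and geometric applications, {\it Surveys in Differential Geometry} {\bf IX} (2004), 147--217.

\bibitem{Ha} A. Harrabi, Interpolation inequality and some applications, arXiv:2105.04058.

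\bibitem{Le} P. Le, Sharp Liouville thresholds and endpoint rigidity for finite Morse index solutions of the $p$-Laplace Lane-Emden equation, arXiv:2610.02751.

\bibitem{LGZ} J. Liu, Y. Guo, Y. Zhang, Existence of positive entire solutions for polyharmonic equations and systems, {\it J. Partial Differential Equations} {\bf 19} (2006), 256--270.

\bibitem{LWZ4} S. Luo, J. Wei, W. Zou, On finite Morse index solutions to the quadharmonic Lane-Emden equation, arXiv:1609.01269.

\bibitem{LWZ} S. Luo, J. Wei, W. Zou, Monotonicity formula and classification of stable solutions to polyharmonic Lane-Emden equations, {\it Int. Math. Res. Not.} (2022).

\bibitem{MHY} F. Mtiri, A. Harrabi, D. Ye, Explicit estimates for solutions to higher order elliptic PDEs via Morse index, arXiv:1511.04907.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, {\it Duke Math. J.} {\bf 139} (2007), 555--579.

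\bibitem{Ro} G. V. Rozenblum, Distribution of the discrete spectrum of singular differential operators, {\it Soviet Math. Dokl.} {\bf 13} (1972), 245--249.

\bibitem{S} R. Schaaf, Uniqueness for semilinear elliptic problems: supercritical growth and domain geometry, {\it Adv. Differential Equations} {\bf 5} (2000), 1201--1220.

\bibitem{WX} J. Wei, X. Xu, Classification of solutions of higher order conformally invariant equations, {\it Math. Ann.} {\bf 313} (1999), 207--228.

\bibitem{W} H. F. Weinberger, Long-time behavior of a class of biological models, {\it SIAM J. Math. Anal.} {\bf 13} (1982), 353--396.

\bibitem{Y} X.-F. Yang, Nodal sets and Morse indices of solutions of super-linear elliptic PDEs, {\it J. Funct. Anal.} {\bf 160} (1998), 223--253.

\end{thebibliography}

\end{document}
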